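\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cl}{\mathcal L}
\newcommand{\cb}{\mathcal B}
\newcommand{\ce}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\ost}{\omega_{\rm st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sdb}{{\rm SDB}}
\renewcommand{\phi}{\varphi}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\title{Polarizations and isotopies by Moser's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Opshtein's theorem that the Liouville forms with a
standard pole along a polarization yield a contractible family of embeddings of
the standard disc bundle. We also reprove its application to ellipsoids in
$\P^2$, using no holomorphic curves other than Gromov's lines.
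\end{abstract}

\section*{Introduction}

Biran \cite{B} discovered that a rational K\"ahler manifold is, up to a
negligible set, an explicit disc bundle. The natural setting for his result is a
\emph{polarized} manifold $(M,\om,\Sigma)$: here $M$ is closed, $[\om]$ is
integral, and $\Sigma$ is a symplectic hypersurface Poincar\'e dual to $k[\om]$.

\begin{thm}[Biran]\label{biran}
A polarized manifold contains a closed set of volume zero whose complement is
the standard symplectic disc bundle $\sdb(\Sigma,k)$.
\end{thm}

Off its zero section $\cl_0$, this bundle carries a preferred Liouville form
$\lambda_0$. By Weinstein's theorem, some neighbourhood of $\cl_0$ has a
symplectic embedding $\phi$ into $M$ with $\phi(\cl_0)=\Sigma$. Fix any such
$\phi$. The main theorem of \cite{O} measures the flexibility of Biran's
decomposition.

\begin{thm}[Opshtein]\label{main}
Let $\cb$ be the set of Liouville forms on $M\setminus\Sigma$ whose difference
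with $\phi_*\lambda_0$ extends smoothly across $\Sigma$. For each $\beta\in\cb$
there is exactly one normalized symplectic embedding
$\Phi_\beta:\sdb(\Sigma,k)\to M$ with $\Phi_\beta^*\beta=\lambda_0$. The space
of all the $\Phi_\beta$ is contractible.
\end{thm}

``Normalized'' prescribes the $1$-jet along $\cl_0$ (definition \ref{def}). A
condition of this kind has to be understood in \cite{O} too, because rotating
the fibres preserves $\lambda_0$. We shall also describe all the solutions that
are not normalized.

The argument of \cite{O} conjugates two singular flows on the real oriented
blow-up of $\cl_0$. It must then study a time change with a square root
singularity, and recover the symplectic condition by a limiting process. Here we
integrate a vector field that is smooth on the bundle itself, and follow the form
$\beta$ along its flow. Smoothness across $\cl_0$, the symplectic condition and
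the dependence on $\beta$ then need no separate argument.

The first application in \cite{O} concerns the closed ellipsoids
\[
\ce(a_+,a_-)=\{\pi|z_1|^2/a_++\pi|z_2|^2/a_-\le1\},\qquad a_-\le a_+,
\]
and the projective plane with lines of area $\pi$.

\begin{thm}[McDuff, Opshtein]\label{ell}
The symplectic embeddings into $\P^2$ of a given closed ball, or of
$\ce(a_+,a_-)$ with $a_+<\pi$, form a connected space.
\end{thm}

McDuff treated balls in \cite{M1}. Her more general results on ellipsoids
\cite{M2} rest on inflation and Taubes--Seiberg--Witten theory, while \cite{O}
uses neck stretching and the compactness and index theorems of Symplectic Field
Theory. Our proof needs only the pencil of $J$-lines through a point and the
maximum of two potentials. It is independent of theorem \ref{main}. We do not
revisit the other applications in \cite{O}, to maximal packings and to longer
ellipsoids.

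Section \ref{secsdb} collects two facts on disc bundles, and section
\ref{secmain} proves theorems \ref{main} and \ref{biran}. Section \ref{secell}
proves theorem \ref{ell}, except for one lemma on holomorphic curves which is
left to section \ref{secpencil}. In the body of the paper the $\Phi_\beta$ are
topologized through the forms $\beta$, as in the argument of \cite{O}. The
appendix adds contractibility for the $C^\infty_{\rm loc}$ topology on maps.

\paragraph{Credits.}
The extension along Liouville flows (lemma \ref{extend}) comes from \cite{B,O}.
The rescaled vector field in lemma \ref{local} is the one by which Bursztyn, Lima
and Meinrenken linearize Euler-like vector fields \cite{BLM,Me}. Giroux \cite{Gi}
integrates a conformal factor in a similar way on the real blow-up. In theorem
\ref{ell}, pulling back an area form by the pencil goes back to \cite{Gr,M1}, and
lemma \ref{shrink} is an instance of the Legendre transform of toric geometry
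\cite{Gu}. The regularized maximum \cite{D} has been applied to embedding
problems by Witt Nystr\"om \cite{WN} and by Entov and Verbitsky \cite{EV1,EV2}.

\section{Symplectic disc bundles}\label{secsdb}

\subsection{Description.}

Replacing $\om$ by $k\om$, we assume $k=1$. Put $\tau=\om|_\Sigma$. Let
$\pi:\cl\to\Sigma$ be the normal bundle, with a hermitian metric and a unitary
connection whose angular form $\alpha$ satisfies
$\alpha(\partial_\theta)=1/2\pi$ and $d\alpha=-\pi^*\tau$. Let $\rho=r^2$ be the
squared norm. The form $\rho\alpha$ is smooth on $\cl$. The standard disc bundle
is $D=\{\rho<1\}$, with
\[
\lambda_0=(1-\rho)\alpha,\qquad
\om_0=-d\lambda_0=(1-\rho)\pi^*\tau+d\rho\wedge\alpha .
\]
We write $m_s$ for fibrewise multiplication by $s$, and $E=r\partial_r$. We
identify neighbourhoods of $\cl_0$ and $\Sigma$ by $\phi$.

\subsection{Liouville forms.}

As in \cite{O}, a Liouville form satisfies $d\beta=-\om$. Its vector field $X$ is
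given by $\iota_X\om=\beta$. Since $\beta(X)=0$, Cartan's formula gives
\begin{equation}\label{cartan}
L_{fX}\beta=-f\beta\quad\text{for every function }f.
\end{equation}
The vector field of $\lambda_0$ is $X_0=E/g$, where $g=2\rho/(1-\rho)$. Its flow
$F_0^t$ is radial and multiplies $1-\rho$ by $e^{-t}$.

Near $\Sigma$, a form $\beta\in\cb$ reads $\beta=\lambda_0+\mu$ with $\mu$ smooth
and closed. Let $\vartheta$ be the pull-back of $\mu$ to $\cl_0=\Sigma$. Define
$\xi$ by $\iota_\xi\tau=\vartheta$, and let $G_\vartheta$ be the time-one map of
its horizontal lift $\tilde\xi$. This is a unitary automorphism of $\cl$, which
may move the base.

\begin{lemma}\label{gray}
$G_\vartheta^*(\alpha+\pi^*\vartheta)=\alpha$.
\end{lemma}

\begin{proof}
The form $\alpha_t=\alpha+t\pi^*\vartheta$ vanishes on $\tilde\xi$, because
$\vartheta(\xi)=\tau(\xi,\xi)=0$. Hence
$L_{\tilde\xi}\alpha_t=-\iota_{\tilde\xi}\pi^*\tau=-\partial_t\alpha_t$.
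\end{proof}

\begin{definition}\label{def}
An embedding $\Phi$ of a neighbourhood of $\cl_0$ into $M$ is \emph{adapted} to
$\beta$ if $\Phi(\cl_0)=\Sigma$ and $\Phi^*\beta=\lambda_0$. It is
\emph{normalized} if it has the same $1$-jet as $\phi\circ G_\vartheta$ along
$\cl_0$.
\end{definition}

Applying $d$, we see that an adapted embedding is symplectic and sends $X_0$ to
$X$.

\begin{lemma}\label{extend}
An adapted germ $\Psi$ along $\cl_0$ has a unique adapted extension $\Phi$ to
$\{\rho<c\}$ for each $c\le1$. The complement of $\Phi(D)$ has volume zero.
\end{lemma}

\begin{proof}
Let $\Psi$ be defined near $D_\eps=\{\rho\le\eps\}$. The field $X$ points out of
$\Psi(D_\eps)$, so a trajectory which leaves this set never returns. As $M$ is
compact, the flow $F^t$ of $X$ exists for all $t\ge0$. An adapted extension must
satisfy
\[
\Phi(F_0^tw)=F^t\Psi(w),\qquad w\in\partial D_\eps,\quad t\ge0,
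\]
and we take this as a definition. Near any point outside $\cl_0$ we then have
$\Phi=F^t\circ\Psi\circ F_0^{-t}$ for a constant $t\geq0$. So $\Phi$ is smooth,
and $\Phi^*\beta=\lambda_0$ by \eqref{cartan}. It is injective since trajectories
do not return, hence it is an open embedding. The complement of $\Phi(D)$ is
compact and invariant under $F^t$. As $F^t$ multiplies $\om$ by $e^{-t}$, this
complement has volume zero.
\end{proof}

\section{The flexibility theorem}\label{secmain}

\subsection{Proof of theorem \ref{main}.}

Everything rests on a local statement.

\begin{lemma}\label{local}
Every $\beta\in\cb$ has a normalized adapted germ $\Psi$. Locally in $\beta$, it
is defined on a fixed neighbourhood of $\cl_0$ and depends continuously on
$\beta$.
\end{lemma}

We first derive the theorem from it.

\smallskip\noindent\emph{Existence.}
Extend $\Psi$ to $\Phi_\beta$ by lemma \ref{extend}. The formula there shows that
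$\beta\mapsto\Phi_\beta$ is continuous into $C^\infty_{\rm loc}(D,M)$.

\smallskip\noindent\emph{Uniqueness.}
Let $\Phi$ be adapted to $\beta$. Near $\cl_0$, the map
$f=\Phi_\beta^{-1}\circ\Phi$ preserves $\lambda_0$ and $X_0$. It therefore
preserves the time $-\log(1-\rho)$ which $-X_0$ takes to reach $\cl_0$, hence
also $\rho$, $\alpha$ and $E=gX_0$. Thus $f=m_s^{-1}\circ f\circ m_s$ for
$0<s\le1$, and letting $s\to0$ shows that $f$ is a linear bundle map. By lemma
\ref{extend}, \emph{the adapted embeddings of $D$ are exactly the maps
$\Phi_\beta\circ f$, where $f$ is a unitary automorphism of $\cl$ preserving
$\alpha$}. Only $f={\rm id}$ gives a normalized one.

\smallskip\noindent\emph{Contractibility.}
Since $\Phi_\beta$ has dense image, it determines $\beta$. So the $\Phi_\beta$
are parametrized by $\cb$, which is an affine space over the closed $1$-forms of
$M$ provided it is not empty. To see that it is not, take a cut-off function
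$\chi(\rho)$ with small support, equal to $1$ near $0$. The form
$-d(\chi\lambda_0)$ extends smoothly to $M$ and has integral $1$ on the fibres.
It is thus a Thom form of $\Sigma$, so it equals $\om+d\eta$ for a smooth $\eta$.
Then $\chi\lambda_0+\eta\in\cb$. \qed

\smallskip
With lemma \ref{extend}, this also gives theorem \ref{biran}. It remains to prove
the lemma.

\begin{proof}[Proof of lemma \ref{local}]
Define a smooth vector field $V$ near $\cl_0$ by $\iota_V\om_0=\mu$, so that
$gX=E+gV$. In a local trivialization $(x,w)$ of $\cl$, write $V=(V',V'')$. Then
\[
s\,m_s^*V=\big(sV'(x,sw),\,V''(x,sw)\big)
\]
is smooth up to $s=0$. Therefore
\[
m_s^*(gX)=E+s\rho U_s,\qquad\text{where}\quad
U_s=\frac{2}{1-s^2\rho}\;s\,m_s^*V
\]
is smooth near $\cl_0$, jointly with $s\in[0,1]$. Let $\Gamma_s$ be the flow of
$\rho U_s$. This field vanishes to second order on $\cl_0$, so $\Gamma_s$ is
defined near $\cl_0$ for $s\in[0,1]$ and is tangent to the identity along
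$\cl_0$. Moreover
\[
\rho\circ\Gamma_s=a_s\rho,\qquad\text{where}\quad
a_s=\exp\int_0^sd\rho(U_t)\circ\Gamma_t\,dt
\]
is smooth and equal to $1$ on $\cl_0$.

Off $\cl_0$, the forms $\beta_s=m_s^*\beta=(1-s^2\rho)\alpha+m_s^*\mu$ make a
smooth path from $\beta_0=\alpha+\pi^*\vartheta$ to $\beta_1=\beta$. Since
$s\,\partial_s\beta_s=L_E\beta_s$, formula \eqref{cartan} gives
\[
(\partial_s+L_{\rho U_s})\beta_s=\frac1s\,m_s^*(L_{gX}\beta)
=-\frac{2s\rho}{1-s^2\rho}\,\beta_s .
\]
Integrating along $\Gamma_s$, we get
\[
\Gamma_1^*\beta=e^{-\rho u}\beta_0,\qquad\text{where}\quad
u=\int_0^1\frac{2s\,a_s}{1-s^2a_s\rho}\,ds
\]
is smooth and equal to $1$ on $\cl_0$. Hence $e^{-\rho u}=1-\rho v^2$, where
$v=\big(u\int_0^1e^{-t\rho u}dt\big)^{1/2}$ is also smooth and equal to $1$ on
$\cl_0$. The radial map $R(w)=v(w)w$ is tangent to the identity along $\cl_0$. It
preserves $\beta_0$ and multiplies $\rho$ by $v^2$. So
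\[
\Gamma_1^*\beta=R^*\big((1-\rho)(\alpha+\pi^*\vartheta)\big).
\]
By lemma \ref{gray}, the germ $\Psi=\Gamma_1\circ R^{-1}\circ G_\vartheta$ is
adapted and normalized. Each of its three factors depends continuously on $\mu$.
\end{proof}

\subsection{Comments.}

When $\vartheta=0$, our normalization says that $\Phi_\beta$ is tangent to $\phi$
along $\cl_0$. The appendix of \cite{O} asserts this tangency in general, but it
is impossible when $\vartheta\ne0$. Indeed, if $\Phi_\beta\circ f$ is tangent to
$\phi$, then $G_\vartheta=f^{-1}$ preserves $\alpha$, and lemma \ref{gray} forces
$\vartheta=0$. The factor $G_\vartheta$ is what allows us to treat every
$\beta\in\cb$.

\section{Isotopies of ellipsoids in $\P^2$}\label{secell}

Now $\om$ is the Fubini--Study form, and $dd^c=\frac i2\partial\bar\partial$, so
that $\ost=dd^c|z|^2$. A closed ball in $\P^2$ has capacity less than $\pi$ for
volume reasons, so balls are a special case of our ellipsoids. Put
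\[
b_1=\frac{a_+}\pi,\quad b_2=\frac{a_-}\pi,\quad
N(z)=\frac{|z_1|^2}{b_1}+\frac{|z_2|^2}{b_2},\quad
A_sz=(e^{-s/2b_1}z_1,\,e^{-s/2b_2}z_2).
\]
Thus $b_2\le b_1<1$. Write $\ce_c=\{N\le c\}$ and $\ce=\ce_1$. As usual,
symplectic embeddings of $\ce$ are defined on a neighbourhood of $\ce$.

The idea is to shrink the embedding by $A_s$, while changing the symplectic form
so that the embedding remains symplectic.

\subsection{Preliminaries.}

Call $(\Omega,e)$ a \emph{pair} if $\Omega$ is a closed $2$-form on $\P^2$
cohomologous to $\om$, the forms $\Omega$ and $\om$ tame a common almost complex
structure, and $e:\ce\to\P^2$ is an embedding with $e^*\Omega=\ost$.

\begin{lemma}\label{moser}
If a path of pairs joins $(\om,\psi_0)$ to $(\om,\psi_1)$, then a path of
symplectic embeddings joins $\psi_0$ to $\psi_1$.
\end{lemma}

\begin{proof}
For a pair $(\Omega,e)$, the segment from $\om$ to $\Omega$ consists of
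symplectic forms. Apply Moser's method to it, using the coexact primitive of
$\Omega-\om$ for a fixed metric. We get a diffeomorphism $f_\Omega$, continuous
in $\Omega$, with $f_\Omega^*\Omega=\om$ and $f_\om={\rm id}$. Replace
$(\Omega,e)$ by $f_\Omega^{-1}\circ e$.
\end{proof}

\begin{lemma}\label{shrink}
Let $1<c<1/b_1$. There are a constant $m\le c$ and a smooth family
$(P_s)_{s\ge0}$ of strictly plurisubharmonic functions on $\C^2$, with
$P_0=|z|^2$, such that
\[
P_s=|z|^2\text{ outside }\ce_c,\qquad P_s\le1\text{ on }\ce_c,\qquad
P_s\circ A_s=|z|^2-ms\text{ on }\ce .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$
on $[c,\infty)$. Put $\Theta(z)=A_{s\chi(N(z))}z$. This map is linear near $0$.
It acts on each orbit $t\mapsto A_tz$ by $t\mapsto t+s\chi(N(A_tz))$, whose
derivative is at least $1$. So $\Theta$ is a diffeomorphism, supported in
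$\ce_c$. Define $P_s$ by
\[
P_s(\Theta(z))=|z|^2+s\int_{N(z)}^\infty t\chi'(t)\,dt .
\]
The three displayed properties hold, with $m=-\int_1^c t\chi'(t)\,dt$.

Off the axes, put $x_j=|z_j|^2$ and
$y_j=\log|\Theta_j(z)|^2=\log x_j-s\chi(N)/b_j$. Then
\[
d(P_s\circ\Theta)=\sum dx_j-sN\chi'(N)\,dN=\sum x_j\,dy_j .
\]
So the torus-invariant function $P_s$ has gradient $x$ in the logarithmic
coordinates $y$. Its Hessian is the inverse of the positive definite matrix
\[
\frac{\partial y_j}{\partial x_l}=\frac{\delta_{jl}}{x_j}-\frac{s\chi'(N)}{b_jb_l},
\]
so $dd^cP_s>0$ off the axes. Also
$\Theta^*dd^cP_s=\frac12\sum dx_j\wedge d\theta_j=\ost$. By continuity $dd^cP_s$
is nondegenerate and semipositive everywhere, hence positive.
\end{proof}

The third lemma is the only one which involves holomorphic curves. It is proved
in section \ref{secpencil}.

\begin{lemma}\label{hard}
Let $J$ be tamed by $\om$, and standard near a closed ball $B$ centred at the
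origin $p$ of a Darboux chart. Let $0<\kappa<1$. Then $J$ is tamed on
$\P^2\setminus\{p\}$ by a closed form $\Omega$, cohomologous there to $\om$, such
that on $B\setminus\{p\}$
\[
\Omega=dd^cu\quad\text{with }u\text{ smooth and }u\le\kappa\log|z|^2+{\rm const}.
\]
\end{lemma}

\subsection{Proof of theorem \ref{ell}.}

Let $\psi_0,\psi_1$ be symplectic embeddings of $\ce$. Choose $c>1$ and $\kappa$
such that both are defined near $\ce_c$ and $b_1c<\kappa<1$. Any two germs of
Darboux charts differ by a Hamiltonian isotopy, by Alexander's trick and the
connectedness of ${\rm Sp}(4)$. So we may assume that $\psi_0=\psi_1$ near a
small closed ball $B\subset\ce$ centred at $0$, which we identify with its image.

Choose a path $(J_t)_{t\in[0,1]}$ of $\om$-tame structures, standard near $B$,
such that $\psi_i$ is $J_i$-holomorphic on $\ce_c$ for $i=0,1$. A form given by
lemma \ref{hard} for $J_t$ also tames $J_{t'}$ for $t'$ close to $t$, because the
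two structures agree on $B$. Hence there are $0=t_0<\dots<t_n=1$ and such forms
$\Omega_1,\dots,\Omega_n$, where $\Omega_j$ tames both $J_{t_{j-1}}$ and
$J_{t_j}$. Add constants to their potentials so that $u_j>2$ on $\partial B$.

\smallskip\noindent\emph{Step 1: shrinking.}
Let $\om_{i,s}$ be $(\psi_i)_*dd^cP_s$ on $\psi_i(\ce_c)$ and $\om$ elsewhere.
It tames $J_i$, so $(\om_{i,s},\psi_i\circ A_s)_{s\ge0}$ is a path of pairs
starting at $(\om,\psi_i)$. On $A_s\ce\setminus\{0\}$ we have
$|z|^2\le e^{-s/b_1}$ and $P_s\ge-cs$, whence
\[
P_s-u_j\ge(\kappa/b_1-c)\,s-{\rm const}.
\]
Fix $s$ so large that $A_s\ce$ lies inside $B$ and that $P_s>u_j+1$ on
$A_s\ce\setminus\{0\}$ for all $j$. Then $\psi_0\circ A_s$ and $\psi_1\circ A_s$
are the same embedding $e$ of $\ce$.

\smallskip\noindent\emph{Step 2: gluing.}
Put $\widetilde\max(x,y)=\frac12(x+y+h(x-y))$, where $h$ is smooth, convex and
equal to $|t|$ for $|t|\ge1$. This function is convex, and its partial
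derivatives are nonnegative with sum $1$. So $\widetilde\max(u_j,P_s)$ is
strictly plurisubharmonic. It equals $u_j$ near $\partial B$. It equals $P_s$
near $A_s\ce$, and in particular it extends smoothly over $0$. Let $\Omega_j'$
be $dd^c\,\widetilde\max(u_j,P_s)$ on $B$ and $\Omega_j$ elsewhere. This smooth
closed form tames $J_{t_{j-1}}$ and $J_{t_j}$, and $e^*\Omega'_j=\ost$. It is
cohomologous to $\om$ off a point, hence on $\P^2$.

\smallskip\noindent\emph{Step 3: convexity.}
In the list
\[
\om_{0,s},\ \Omega_1',\ \dots,\ \Omega_n',\ \om_{1,s},
\]
any two consecutive forms tame a common $J_{t_j}$, and $e$ pulls each form back
to $\ost$. The polygonal path through these forms, with $e$ kept fixed, is
therefore a path of pairs. It connects the two paths of step 1, and lemma
\ref{moser} concludes the proof. \qed

\section{The pencil of lines}\label{secpencil}

A $J$-line is a $J$-holomorphic sphere in the class of a line. Besides positivity
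of intersections, we use two classical facts due to Gromov \cite{Gr}; see also
\cite{S} for (a) and \cite[Chapter 2]{W} for (b).
\begin{itemize}
\item[(a)] If $\om$ tames $J$, the $J$-lines are embedded. There is exactly one
through two distinct points, and exactly one through a point with a given complex
tangent direction.
\item[(b)] In an almost complex $4$-manifold, an embedded holomorphic sphere of
self-intersection $0$ is a fibre of a smooth fibration of a neighbourhood by
holomorphic spheres.
\end{itemize}

\begin{proof}[Proof of lemma \ref{hard}]
Since $J$ is integrable near $p$, it lifts to the complex blow-up $Y$ of $p$. Let
$S=\P^1$ be the exceptional curve. By (a), the proper transforms of the $J$-lines
through $p$ partition $Y$. They are embedded spheres of self-intersection $0$,
each meeting $S$ once and transversally. The neighbouring spheres provided by (b)
still meet $S$, so they belong to the same family. Projection along this family
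is thus a smooth submersion $q:Y\to S$, equal to the identity on $S$.

Let $\sigma$ be the Fubini--Study form of area $\pi$ on $S$, and put
$T=q^*\sigma$. The kernel of $dq$ is $J$-invariant, so $T$ is an area form on the
complex line bundle $TY/\ker dq$. It is positive along $S$, hence everywhere.
Thus $T$ is closed, of type $(1,1)$, and $T(v,Jv)\ge0$ for all $v$. A $J$-line
missing $p$ meets each fibre once and positively, so $T$ has integral $\pi$ on
it. Consequently
\[
\Omega=\kappa T+(1-\kappa)\om
\]
tames $J$ on $\P^2\setminus\{p\}$ and is cohomologous there to $\om$.

Let $\hat B\subset Y$ be the blow-up of an open ball slightly larger than $B$,
and let $q_0:\hat B\to S$ be the map $z\mapsto[z]$. The closed real $(1,1)$-form
$T-q_0^*\sigma$ restricts to zero on the deformation retract $S$ of $\hat B$, so
it is exact. Blowing up a point does not change the cohomology of the structure
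sheaf \cite[Theorem I.9.1]{BHPV}, so $H^1(\hat B,\mathcal O)=0$. Hence
$T-q_0^*\sigma=dd^cf$ for a smooth real function $f$ on $\hat B$. Since
$q_0^*\sigma=dd^c\log|z|^2$ off $S$, we can take
\[
u=\kappa\log|z|^2+\kappa f+(1-\kappa)|z|^2 .\qedhere
\]
\end{proof}

\appendix
\section{The $C^\infty_{\rm loc}$ topology}

We show that $\mathcal S=\{\Phi_\beta:\beta\in\cb\}$ is also contractible as a
subspace of $C^\infty_{\rm loc}(D,M)$. This topology does not control $\beta$
near the complement of $\Phi_\beta(D)$, so we cut $\beta$ off there.

Fix $\beta^0\in\cb$. For $\Phi=\Phi_\beta$, the form
$\eta_\Phi=\Phi^*(\beta-\beta^0)=\lambda_0-\Phi^*\beta^0$ is smooth and closed on
$D$. We claim that it depends continuously on $\Phi$. This is clear away from
$\cl_0$, and near $\cl_0$ it is enough to treat $\lambda_0-\Phi^*\lambda_0$.

A smooth function on $D_\eps$ is a multiple of $\rho$ exactly when all its
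fibrewise Taylor polynomials along $\cl_0$ are, since a remainder of order $l+3$
divided by $\rho$ is of class $C^l$. So the multiples of $\rho$ form a closed
subspace of $C^\infty(D_\eps)$, on which division by $\rho$ is continuous by the
open mapping theorem. The function $a=(\rho\circ\Phi)/\rho$ is smooth and
positive by the proof of lemma \ref{local}, hence it depends continuously on
$\Phi$. As $\rho\lambda_0$ is smooth, the claim follows on dividing by $\rho$ the
identity
\[
\rho\,(\lambda_0-\Phi^*\lambda_0)=\rho\lambda_0-a^{-1}\Phi^*(\rho\lambda_0).
\]

Choose a vector space $Z$ of closed $1$-forms on $M$ which maps isomorphically
onto the image of $H^1(M;\R)\to H^1(\Sigma;\R)$. We can write uniquely
$\eta_\Phi=\Phi^*\zeta_\Phi+dH_\Phi$, where $\zeta_\Phi\in Z$ and $H_\Phi$
vanishes at a chosen point of each component of $D$. Both $\zeta_\Phi$ and
$H_\Phi$ depend continuously on $\Phi$. For $\frac12\le c<1$, let $\chi_c$ be a
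function equal to $1$ on $\{\rho\le c\}$, supported in $\{2\rho\le1+c\}$ and
smooth in $c$. Put
\[
\gamma(\Phi,c)=\beta^0+\zeta_\Phi+d\big((\chi_cH_\Phi)\circ\Phi^{-1}\big),
\]
where the last function is extended by zero. This is a continuous map to $\cb$,
and $\gamma(\Phi,c)=\beta$ on $\Phi(\{\rho<c\})$. The germ in lemma \ref{local}
depends only on the germ of the form, so lemma \ref{extend} gives
$\Phi_{\gamma(\Phi,c)}=\Phi$ on $\{\rho<c\}$.

The homotopy $(\Phi,c)\mapsto\Phi_{\gamma(\Phi,c)}$ therefore extends
continuously to $c=1$ by the identity of $\mathcal S$. At $c=\frac12$ it factors
through the affine space $\cb$. So $\mathcal S$ is contractible. \qed

\end{document}
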